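\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}

\newcommand{\sym}[1]{\mathrm{Sym}(#1)}
\newcommand{\alt}[1]{\mathrm{Alt}(#1)}
\newcommand{\ba}[1]{\overline{#1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Deg}{\mathrm{Deg}_{\mathrm{sp}}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Semiprimitive groups of almost all degrees}
\author{Claude}
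\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20B05; Secondary 20D60, 11N25}

\begin{document}

\begin{abstract}
We determine the structure of the finite semiprimitive permutation groups of degree $n$ for all $n$ outside a set having only $x^{1/2+o(1)}$ members up to $x$. The exponent $1/2$ is best possible. We also find exactly which integers are degrees of semiprimitive groups with a regular plinth and point-stabilisers of order two. Together these results solve the density problem of Giudici and Morgan: the degrees of the semiprimitive groups that are not regular, alternating or symmetric have a natural density, given by an explicit series with sum $0.5925\ldots$. For almost every degree, all such groups have point-stabilisers of order two.
\end{abstract}

\maketitle

\section{Introduction}

One of the first lessons drawn from the Classification of the Finite Simple Groups (CFSG) was that primitive permutation groups are scarce. Cameron, Neumann and Teague \cite{CNT} proved that, for almost all $n$, the only primitive groups of degree $n$ are $\alt n$ and $\sym n$. Heath-Brown, Praeger and Shalev \cite{HBPS} obtained the same conclusion for quasiprimitive and innately transitive groups. In this paper we find the corresponding theorem for semiprimitive groups, where the answer is of a different kind. We begin with some background. All groups and graphs are finite.

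A transitive group is called \emph{semiprimitive} when its intransitive normal subgroups are all semiregular. These groups were named by Bereczky and Mar\'oti \cite{BM}, who were led to them by a question in universal algebra. They also appear in the conjecture of Poto\v cnik, Spiga and Verret \cite{PSV} on vertex-stabilisers in graphs, which we do not address here. The class contains the regular, Frobenius, quasiprimitive and innately transitive groups.

Giudici and Morgan \cite{GM} built a structure theory for semiprimitive groups on two notions. A \emph{plinth} is a normal subgroup that is minimal subject to being transitive. The \emph{glued product} combines two semiprimitive groups along a common point-stabiliser; for groups $K_1\rtimes H$ and $K_2\rtimes H$ with regular plinths $K_1$ and $K_2$, it is $(K_1\times K_2)\rtimes H$. Their theory describes a semiprimitive group modulo a semiregular normal subgroup, and their examples show that this subgroup can be wild. They asked which of the classical results on primitive groups survive. The questions on order, base size and minimal degree in the finite case were answered by Morgan, Praeger and Rosa \cite{MPR}. The question on degrees \cite[Problems 2a and 2b]{GM} concerns the set
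\[
\Deg=\{n \mid \text{some non-regular semiprimitive } G\le \sym n \text{ does not contain }\alt n\}.
\]
The dihedral groups show that $\Deg$ contains all odd $n\ge5$. Giudici and Morgan asked for the density of $\Deg$, whether it is less than $1$, and how large a family of semiprimitive groups can be if its degrees have density zero.

Our first theorem confines the wildness to a very sparse set of integers. For $S\subseteq\mathbb N$ write $S(x)=|S\cap[1,x]|$, and call $S$ \emph{thin} if $S(x)\le x^{1/2+o(1)}$. We need one family of examples. Let $p\ge5$ be a prime and let $C$ be a subgroup of index $d$ in the group of scalars of $\GL(2,p)$. A group $G$ with
\[
\SL(2,p)C/C\le G\le \GL(2,p)/C,
\]
acting on the $(p+1)d$ orbits of $C$ on non-zero vectors, is said to be of \emph{linear type}. Such a group is semiprimitive, because a normal subgroup either consists of scalars or contains the image of $\SL(2,p)$.

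\begin{thm}\label{thm:structure}
There is a thin set $\cE$ such that every non-regular semiprimitive group $G$ of degree $n\notin\cE$ satisfies one of the following.
\begin{enumerate}[(a)]
\item $G=\alt n$ or $G=\sym n$.
\item $G$ is of linear type.
\item $G=(\mathrm C_m\times L)\rtimes H$, where $\mathrm C_m\times L$ is a regular plinth and the point-stabiliser $H$ is cyclic. Here $m>1$ is square-free and coprime to $|L|$, the group $\mathrm C_m\rtimes H$ is a Frobenius group, and $|L|\in\cE$.
\end{enumerate}
\end{thm}

In case (c), either $L=1$ or $G$ is the glued product of a metacyclic Frobenius group and a semiprimitive group whose degree lies in $\cE$. The actions of the alternating groups on pairs show that the exponent $1/2$ cannot be lowered.

It will turn out that only the groups in (c) with $|H|=2$ affect the density. We determine exactly which degrees occur for a regular plinth and $|H|=2$. For an odd prime $p$, let $e(p)$ be the multiplicative order of $4$ modulo $p$. For $a\ge1$, let $\cP_a$ be the finite set of odd primes $p$ such that
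\[
2e(p)\le a\le 3e(p)\qquad\text{or}\qquad a\ge 4e(p).
\]

\begin{thm}\label{thm:two}
Let $n=2^am>1$ with $m$ odd. There is a semiprimitive group of degree $n$ with a regular plinth and point-stabilisers of order two if and only if $a=0$ or some prime in $\cP_a$ divides $m$.
\end{thm}

For example, every multiple of $12$ occurs, and so do $80$, $160$, $320$ and $1280$, but $640$ does not. Now put
\begin{equation}\label{eq:delta}
\delta=\frac12+\sum_{a\ge2}\frac1{2^{a+1}}\Bigl(1-\prod_{p\in\cP_a}\Bigl(1-\frac1p\Bigr)\Bigr)=0.5925\ldots.
\end{equation}

\begin{thm}\label{thm:density}
The set $\Deg$ has density $\delta$. More precisely, the following hold.
\begin{enumerate}[(i)]
\item There is a constant $c>0$ such that $\Deg(x)=\delta x+(c+o(1))\,x/\sqrt{\log x}$.
\item The number of $n\le x$ for which some semiprimitive group of degree $n$, not containing $\alt n$, has point-stabilisers of order at least three lies between two positive multiples of $x/\sqrt{\log x}$, for large $x$.
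\item The number of $n\le x$ for which some semiprimitive group of degree $n$, not containing $\alt n$, has non-cyclic point-stabilisers is asymptotic to $\kappa x/\log x$, where $\kappa=\sum_{d\ge1}1/(d\varphi(d))$.
\end{enumerate}
\end{thm}

Part (i) solves Problem 2a of \cite{GM}. Part (ii) gives an answer to Problem 2b: the density zero theorems of \cite{CNT,HBPS} extend to all semiprimitive groups with point-stabilisers of order at least three, and by Theorem~\ref{thm:two} three cannot be replaced by two. We also find that, at the cost of an arbitrarily small proportion of the degrees, finitely many groups suffice to describe the whole class.

\begin{cor}\label{cor:finite}
For each $\varepsilon>0$ there is a finite set $\mathcal L$ of semiprimitive groups with the following property. For all $n$ outside a set of upper density less than $\varepsilon$, every semiprimitive group of degree $n$ is regular, alternating, symmetric, dihedral, or the glued product of a dihedral group and a member of $\mathcal L$.
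\end{cor}

Theorem~\ref{thm:structure} is proved in Section~\ref{sec:structure}, Theorem~\ref{thm:two} in Section~\ref{sec:two}, and Theorem~\ref{thm:density} and its corollary in Section~\ref{sec:density}. Section~\ref{sec:graphs} contains an application to graphs, and Section~\ref{sec:problems} lists some open problems. Our proofs use the CFSG.

Two ideas come from earlier work. The count of indices in simple groups follows the plan of \cite{CNT,HBPS}, and it was shown in \cite{HBPS} that the groups $\PSL(2,p)$ dominate this count. The idea of controlling the order of a group through the primes dividing it exactly once occurs in work on finite quotients of a fixed group by Larsen \cite{Larsen} and by Conder, Verret and Young \cite{CVY}. In that setting the only possible densities are $0$, $1/2$ and $1$ \cite{CVY}.

\section{Preliminaries}\label{sec:prelims}

We first collect what we need from the theory of semiprimitive groups.

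\begin{lem}[{\cite[Lemmas 3.3, 3.5 and 3.9]{GM}}]\label{lem:plinth}
Let $G$ be a non-regular semiprimitive group with plinth $K$ and point-stabiliser $H$.
\begin{enumerate}[(i)]
\item If $Y<K$ is normal in $G$, then $Y$ is semiregular and $H$ acts faithfully on $K/Y$.
\item $K=[K,R]$ whenever $1\ne R\trianglelefteq H$. In particular $K\le G'$.
\item If $K$ is non-regular, then $K$ is perfect.
\end{enumerate}
Conversely, if $K$ is a group, $H\le\Aut(K)$ and $K=[K,R]$ whenever $1\ne R\trianglelefteq H$, then $K\rtimes H$ is semiprimitive on the cosets of $H$, with regular plinth $K$.
\end{lem}

We use the following standard facts about simple groups. If $T$ is simple of Lie type, of untwisted rank $\ell$ over the field of order $q$, then $\log|T|=O(\ell^2\log q)$, and every proper subgroup of $T$ has index at least $c_0q^\ell$ for an absolute constant $c_0>0$ \cite[Table 4]{GMPS}. The Schur multiplier of $T$ has order $O(\ell)$. The multipliers of the alternating and sporadic groups have bounded order, and those of $\alt d$ for $d\ge8$ and of $\PSL(2,p)$ for primes $p\ge5$ have order two \cite[Theorem 5.1.4]{KL}. The order formulae \cite[Section 5.1]{KL} show that the orders of the non-abelian simple groups form a thin set, and that the only ones coprime to $3$ are those of the Suzuki groups.

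A set $S$ is thin if and only if $\sum_{s\in S}s^{-\sigma}$ converges for every $\sigma>1/2$. Hence, if $S$ and $S'$ are thin, then so are $S\cup S'$, the product set $SS'$, and the multiplicative monoid generated by $S$. The next lemma is Rankin's method.

\begin{lem}\label{lem:rankin}
Let $0<\sigma<1$ and let $\pi$ be a set of at most $w$ primes. The sum of $t^{-\sigma}$ over all $\pi$-numbers $t$ is at most $\exp(O_\sigma(w^{1-\sigma}))$. Consequently, uniformly in $\pi$, the number of $\pi$-numbers up to $x$ is $x^{o(1)}$ if $w=O(\log x)$, and is at most $x^{1/2+o(1)}$ if $w=O(\log^2x)$.
\end{lem}
\begin{proof}
The sum equals $\prod_{p\in\pi}(1-p^{-\sigma})^{-1}$, whose logarithm is $O_\sigma(\sum_{i\le w}i^{-\sigma})$. The number of $\pi$-numbers up to $x$ is at most $x^\sigma$ times the sum. Take $\sigma$ close to $0$ in the first case, and slightly larger than $1/2$ in the second.
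\end{proof}

\begin{defn}
For $s\in\mathbb N$, let $\Pi(s)$ be the set of primes that divide $s$, or divide $q-1$ for some prime power $q>1$ dividing $s$. For $S\subseteq\mathbb N$, let $S^*$ be the set of products $st$ with $s\in S$ and $t$ a $\Pi(s)$-number.
\end{defn}

\begin{lem}\label{lem:star}
\begin{enumerate}[(i)]
\item $|\Pi(s)|=O(\log^2 2s)$, and if $S$ is thin then so is $S^*$.
\item For every group $M$, each prime divisor of $|\Aut(M)|$ lies in $\Pi(|M|)$.
\end{enumerate}
\end{lem}
\begin{proof}
At most $\log_2s$ prime powers divide $s$, and an integer at most $s$ has at most $\log_2s$ prime divisors. This bounds $|\Pi(s)|$. For $1/2<\sigma<1$, Lemma~\ref{lem:rankin} now gives $\sum_{n\in S^*}n^{-\sigma}\le\sum_{s\in S}s^{-\sigma+o(1)}<\infty$, and (i) holds.

An automorphism of $M$ of prime order $p\nmid |M|$ normalises a Sylow $r$-subgroup for each prime $r$. It acts non-trivially on one of them, and hence on its Frattini quotient. So $p$ divides $|\GL(d,r)|$ for some $r^d$ dividing $|M|$, and (ii) follows.
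\end{proof}

Call a prime \emph{isolated} in a group $N$ if it divides $|N|$ exactly once and divides the order of no non-abelian composition factor of $N$.

\begin{lem}\label{lem:S}
The set $\cS$ of orders of groups with no isolated prime is thin.
\end{lem}
\begin{proof}
The monoid $S$ generated by the squares and the orders of the non-abelian simple groups is thin. Suppose that $N$ has no isolated prime. Let $s_1$ be the product of the orders of its non-abelian composition factors, and let $s_2$ be the product of the primes dividing $|N|$ but not $s_1$. Then $s_1s_2^2\in S$ divides $|N|$ and has the same prime divisors as $|N|$. Thus $\cS\subseteq S^*$.
\end{proof}

Finally, we quote three results on primes, besides the prime number theorem for arithmetic progressions.
\begin{enumerate}[(N1)]
\item (Landau; see \cite{Wirsing}.) Fix $h\ge3$ and a finite set $\pi$ of primes. The number of integers up to $x$ whose prime divisors all lie outside $\pi$ and are congruent to $1$ modulo $h$ is asymptotic to a positive multiple of $x/(\log x)^{1-1/\varphi(h)}$.
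\item (Brun--Titchmarsh \cite{MV}.) For $y>h$, at most $2y/(\varphi(h)\log(y/h))$ primes up to $y$ are congruent to $1$ modulo $h$.
\item (Brun; see \cite[Chapter 2]{HR}.) For fixed distinct positive integers $b$ and $b'$, the number of $t\le x$ such that $bt-1$ and $b't-1$ are both prime is $O(x/\log^2x)$.
\end{enumerate}

\section{Structure Theorem}\label{sec:structure}

Throughout this section, $G\le\sym\Omega$ is a non-regular semiprimitive group of degree $n$, $K$ is a plinth of $G$, and $H=G_\omega$ for some $\omega\in\Omega$. Our first result says that isolated primes occur only at the top of a normal subgroup.

\begin{lem}\label{lem:isolated}
Let $N\le K$ be normal in $G$, and let $f$ be the product of the primes isolated in $N$. Then $N$ has a characteristic subgroup $N_0$ such that $|N_0|\in\cS$, $N/N_0\cong \mathrm C_f$ and $[N,K]\le N_0$.
\end{lem}
\begin{proof}
Let $p$ be isolated in $N$, and take a chief series of $G$ through $N$. Exactly one factor $A/B$ below $N$ has order divisible by $p$, and $|A/B|=p$. Since $\Aut(A/B)$ is abelian and $K\le G'$, the group $K$ centralises $A/B$. Thus $N/B$ has a central Sylow $p$-subgroup, and so it has a normal $p$-complement $N_p/B$ by Burnside's theorem. Then $N_p$ is a normal $p$-complement of $N$, so it is characteristic in $N$, and $[N,K]=[AN_p,K]\le N_p$.

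Let $N_0$ be the intersection of the subgroups $N_p$, or $N$ if $f=1$. It is a normal Hall subgroup of $N$ with the same non-abelian composition factors as $N$, and so no prime is isolated in it.
\end{proof}

This is already enough to deal with regular plinths.

\begin{prop}\label{prop:regular}
Suppose that $K$ is regular. Then $K=\mathrm C_m\times L$, where $m$ is square-free and coprime to $|L|$, and $|L|\in\cS^*$. If $m>1$, then $H$ is cyclic and acts faithfully on each subgroup of $\mathrm C_m$ of prime order.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:isolated} with $N=K$ to obtain $K_0$. Let $m$ be the product of the primes that are isolated in $K$ and do not lie in $\Pi(|K_0|)$. Let $L/K_0$ be the subgroup of index $m$ in the cyclic group $K/K_0$. Then $L\trianglelefteq G$ and $|L|\in\cS^*$.

Let $p$ be a prime divisor of $m$ and let $X$ be a Sylow $p$-subgroup of $K$. By Lemma~\ref{lem:star}(ii), $X$ centralises $K_0$. So $X$ is characteristic in $X\times K_0$, which is normal in $G$. It follows that $K=\mathrm C_m\times L$. Moreover $X$ is $H$-isomorphic to the quotient of $K$ by a normal subgroup of $G$, so $H$ acts faithfully on $X$ by Lemma~\ref{lem:plinth}(i). Hence $H$ is cyclic.
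\end{proof}

For non-regular plinths we must count the degrees of innately transitive quotient actions.

\begin{lem}\label{lem:indices}
There is a thin set $\mathcal T$ with the following property. Let $T$ be a non-abelian simple group, and let $U$ be a proper subgroup of $T^k$ that is invariant under a group of automorphisms permuting the $k$ simple factors transitively. Then either $|T^k:U|\in\mathcal T$, or $k=1$ and one of the following holds:
\begin{enumerate}[(i)]
\item $T=\alt d$ and $U=\alt{d-1}$, with $d\ge8$;
\item $T=\PSL(2,p)$ with $p\ge5$ prime, and $p$ divides $|U|$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x$ be large. We count the indices $\nu=|T^k:U|\le x$ that arise outside cases (i) and (ii). Let $T_1,\dots,T_k$ be the simple factors and put $U_i=U\cap T_i$. By the transitivity assumption, each $U_i$ is a proper subgroup of $T_i$. Also $|T_i:U_i|\le\nu$, and every prime divisor of $\nu$ divides $|T|$. By Lemma~\ref{lem:rankin}, the sporadic groups contribute $x^{o(1)}$ indices.

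Suppose that $T$ has Lie type, with $\ell$ and $q$ as in Section~\ref{sec:prelims}. Then $c_0q^\ell\le x$, so $\ell=O(\log x)$ and $|T|$ has $O(\ell\log x)$ prime divisors. Fix an integer $\ell_0$. There are $O(x^{1/\ell_0}\log x)$ groups $T$ with $\ell>\ell_0$, and by Lemma~\ref{lem:rankin} each contributes at most $x^{1/2+o(1)}$ indices. Each group with $\ell\le\ell_0$ contributes $x^{o(1)}$ indices, and we claim that only $O_{\ell_0}(\sqrt x)$ such groups arise.

The claim is clear for $\ell\ge2$, and for $\ell=1$ with $q$ not prime. So let $T=\PSL(2,p)$ with $p$ prime. If $k=1$, then $p\nmid|U|$, and Dickson's theorem \cite[II.8.27]{Huppert} gives $|U|\le\max\{p+1,60\}$. If $k\ge2$ and the projections of $U$ to the $T_i$ are proper, then $\nu\ge(c_0p)^2$. If the projections are onto, then $U_i\trianglelefteq T_i$, so $U_i=1$ and $\nu\ge|T|$. In every case $p=O(\sqrt x)$, which proves the claim. Since $\ell_0$ is arbitrary, the groups of Lie type contribute at most $x^{1/2+o(1)}$ indices.

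Finally, let $T=\alt d$. If $d\le(\log_2x)^2$, then all prime divisors of $\nu$ are at most $(\log_2x)^2$, and Lemma~\ref{lem:rankin} leaves at most $x^{1/2+o(1)}$ values of $\nu$. Suppose that $d>(\log_2x)^2$ and put $r=\lfloor\log_2x\rfloor+1$. Then $r<d/2$, and $|T_i:U_i|\le x$ is smaller than both $\binom dr$ and $\frac12\binom d{\lfloor d/2\rfloor}$. By \cite[Theorem 5.2A]{DM}, there is a set $\Delta_i$ of fewer than $r$ points such that $U_i$ lies between the point-wise and set-wise stabilisers of $\Delta_i$ in $T_i$.

The complement of $\Delta_i$ is the unique longest orbit of $U_i$. Hence the sets $\Delta_i$ have a common size $j\ge1$, and the projection of $U$ to $T_i$, which normalises $U_i$, preserves $\Delta_i$. Therefore
\[
\nu=\binom dj^{k}t,\qquad\text{where } t \text{ divides } (j!)^k.
\]
As we are not in case (i), we have $jk\ge2$, and so $d=O(\sqrt x)$. Also $j,k\le\log_2x$, and Lemma~\ref{lem:rankin} leaves $x^{o(1)}$ values of $t$. This again gives at most $x^{1/2+o(1)}$ indices.
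\end{proof}

\begin{prop}\label{prop:nonregular}
There is a thin set $\mathcal U$, independent of $G$, such that if $K$ is non-regular and $n\notin\mathcal U$, then $G$ contains $\alt n$ or is of linear type.
\end{prop}
\begin{proof}
Let $M<K$ be maximal subject to being normal in $G$. Since $K$ is perfect, $K/M\cong T^k$ for a non-abelian simple group $T$. As $M$ is intransitive and semiregular, $U=K_\omega M/M$ is a proper subgroup of $K/M$, and
\[
n=|M|\,\nu,\qquad\text{where }\nu=|T^k:U|.
\]
Since $G=KH$, the group $H$ is transitive on the simple factors of $K/M$. It also normalises $U$, so Lemma~\ref{lem:indices} applies.

Apply Lemma~\ref{lem:isolated} with $N=M$ to obtain $M_0$ and $f$. Then $K/M_0$ is a perfect central extension of $T^k$ with kernel $\mathrm C_f$. The multiplier of $T^k$ is the $k$th direct power of that of $T$, and $f$ is square-free, so $f$ divides the order of the multiplier of $T$. In particular $f=O(\log n)$. The degrees $n=f|M_0|\nu$ with $\nu\in\mathcal T$ therefore form a thin set.

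We may now assume that $k=1$ and that (i) or (ii) of Lemma~\ref{lem:indices} holds. Then $f\le2$, so $|M|$ lies in the thin set $\cS\cup2\cS$. In case (i) we have $\nu=d$. In case (ii), $U$ lies in a Borel subgroup, so $\nu=(p+1)t$ for some divisor $t$ of $p-1$.

Suppose first that $C_K(M)\ne K$. By Lemma~\ref{lem:plinth}(i), $C_K(M)$ is semiregular, so its order divides $n$. Hence
\[
|T|\quad\text{divides}\quad n\,|\Aut(M)|.
\]
In case (i), we use $|\Aut(M)|\le|M|^{\log_2|M|}$ to obtain $2^d\le d!/2\le n^{1+\log_2n}$. Thus $d=O(\log^2n)$, and the degrees $n=d|M|$ form a thin set. In case (ii), $p$ does not divide $\nu$, so $p\in\Pi(|M|)$ by Lemma~\ref{lem:star}(ii). For $n\le x$ there are at most $x^{1/2+o(1)}$ choices for $|M|$, then $O(\log^2x)$ for $p$, and then $x^{o(1)}$ for $t$. Again the degrees form a thin set. Let $\mathcal U$ be the union of the three thin sets found so far.

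Suppose now that $C_K(M)=K$, so that $K$ is quasisimple. In case (i), $K_\omega$ maps isomorphically onto $\alt{d-1}$. Double transpositions lift to elements of order four in the double cover of $\alt d$, so $M=1$ (compare \cite{MPR}). Thus $K=\alt n$.

In case (ii), $K$ is a quotient of $\SL(2,p)$, and the stabiliser of $\omega$ in $\SL(2,p)$ lies between a Sylow $p$-subgroup and its normaliser. So we may identify $\Omega$ with the set of orbits of a group $C$ of scalars on the non-zero vectors of $\mathbb F_p^2$. The group $X=\GL(2,p)/C$ acts faithfully on $\Omega$, normalises $K$, and induces all of $\Aut(K)\cong\mathrm{PGL}(2,p)$. The centraliser of $K$ in $\sym\Omega$ has order $|N_K(K_\omega):K_\omega|=(p-1)/|C|$ by \cite[Theorem 4.2A]{DM}, so it is the group of scalars of $X$. Hence $X$ is the normaliser of $K$ in $\sym\Omega$, and $G$ is of linear type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
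Put $\cE=\cS^*\cup\mathcal U$, which is thin by Lemmas~\ref{lem:star} and~\ref{lem:S}, and let $n\notin\cE$. If $K$ is non-regular, then (a) or (b) holds by Proposition~\ref{prop:nonregular}. If $K$ is regular, then $m>1$ in Proposition~\ref{prop:regular}, and (c) holds.
\end{proof}

We keep this choice of $\cE$ for the rest of the paper. Note that $\cE$ contains every square.

\section{Point-stabilisers of order two}\label{sec:two}

For a prime $h$, let $\cD_h$ be the set of orders of groups $K$ having an automorphism $\alpha$ with $\alpha^h=1$ and $[K,\alpha]=K$. By Lemma~\ref{lem:plinth}, the members of $\cD_h$ other than $1$ are precisely the degrees of the semiprimitive groups with a regular plinth and point-stabilisers of order $h$. Direct products show that $\cD_h$ is closed under multiplication. Inversion on cyclic groups shows that $\cD_2$ contains every odd integer.

We obtain even members of $\cD_2$ from the following $2$-groups. For $k=1$ they are the familiar Sylow $2$-subgroups of $\SL(3,q)$ and $\mathrm{SU}(3,q)$.

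\begin{construction}\label{con:special}
Let $p$ be an odd prime, $e=e(p)$, $q=2^e$ and $k\ge1$. Let $\zeta$ be a primitive $p$th root of unity in characteristic two. Since $q\equiv\pm1\pmod p$, the element $t=\zeta+\zeta^{-1}$ lies in $\mathbb F_q^\times$. Put
\[
\mathbb E=\mathbb F_q[u]/(u^2+tu+1),
\]
and let a bar denote the $\mathbb F_q$-automorphism of $\mathbb E$ with $\bar u=u+t=u^{-1}$. Then $u^p=1$. The element $u+1$ is a unit because $(u+1)(\bar u+1)=t$, and $\theta=u/t$ satisfies $\theta+\bar\theta=1$.

Let $V=\mathbb E^k$ be the space of column vectors, write $*$ for the conjugate transpose, and let $Z$ be the additive group of $k\times k$ matrices $z$ over $\mathbb E$ with $z^*=z$. Thus $|V|=q^{2k}$ and $|Z|=q^{k^2}$. Define a group $P$ on the set $V\times Z$ by
\[
(v,z)(w,z')=(v+w,\ z+z'+\beta(v,w)),\qquad \beta(v,w)=\theta vw^*+\bar\theta wv^*,
\]
and define maps $g$ and $\alpha$ on $P$ by
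\[
(v,z)^g=(uv,z),\qquad (v,z)^\alpha=(\bar v,\ \bar z+\bar v\bar v^*).
\]
\end{construction}

\begin{lem}\label{lem:sufficient}
If $p\in\cP_a$, then $2^ap\in\cD_2$.
\end{lem}
\begin{proof}
We use Construction~\ref{con:special}. The map $\beta$ is biadditive, and
\[
\beta(uv,uw)=\beta(v,w),\qquad \ba{\beta(v,w)}=\beta(\bar w,\bar v),\qquad \beta(v,w)+\beta(w,v)=vw^*+wv^*.
\]
The first identity shows that $g$ is an automorphism of $P$, and the other two show that $\alpha$ is one. Direct calculation gives $g^p=\alpha^2=1$ and $\alpha g\alpha=g^{-1}$.

The commutator of $(v,z)$ and $(w,z')$ is $(0,vw^*+wv^*)$. Taking $v$ and $w$ to be multiples of standard basis vectors, we see that $P'=Z$. Since $u+1$ is a unit, $P=[P,g]P'$, and hence $P=[P,g]$.

The central subgroup $Z$ is centralised by $g$. As $\alpha$ has order two, $Z$ has an $\alpha$-invariant subgroup $Z_0$ of index $2^i$ for each $i$ with $0\le i\le k^2e$. Then $\alpha$ acts on $K=(P/Z_0)\rtimes\langle g\rangle$. The normal subgroup $[K,\alpha]$ contains $g$, so it contains $[P/Z_0,g]$ and equals $K$. Hence $2^ap\in\cD_2$ whenever $2ke\le a\le 2ke+k^2e$. For $k=1$ this is the range $2e\le a\le3e$, and the ranges for $k\ge2$ cover all $a\ge4e$.
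\end{proof}

For the converse we need an observation on eigenvalues. The subgroup $\langle2,-1\rangle$ of $\mathbb F_p^\times$ is cyclic of even order, and its subgroup of squares is $\langle4\rangle$. So it has order $2e(p)$, and we have the following.

\begin{lem}\label{lem:eigen}
Let $g\in\GL(d,2)$ have odd prime order $p$ and be conjugate to its inverse. Then the multiset of eigenvalues of $g$ other than $1$ is a non-empty union of sets of size $2e(p)$, each closed under inversion. \qed
\end{lem}

\begin{prop}\label{prop:necessary}
If $2^am\in\cD_2$, with $a\ge1$ and $m$ odd, then some prime in $\cP_a$ divides $m$.
\end{prop}
\begin{proof}
Let $K=[K,\alpha]$ have order $2^am$, where $\alpha^2=1$, and put $G=K\rtimes\langle\alpha\rangle$. Then $G'=K$, and $G$ is the normal closure of $\alpha$. The group $K/K'$ is generated by the images of the elements $k^{-1}k^\alpha$, so it is inverted by $\alpha$ and is therefore generated by squares. Hence
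\begin{equation}\label{eq:noquot}
K\text{ has no non-trivial quotient that is a $2$-group.}
\end{equation}
In particular $a\ge2$. Assume for a contradiction that no prime in $\cP_a$ divides $m$. Since $e(3)=1$, we have $3\nmid m$. Moreover
\begin{equation}\label{eq:small}
a<4e(r)\le2(r-1)\quad\text{for every prime $r$ dividing $m$.}
\end{equation}

\emph{Step 1: $K$ is soluble.} Otherwise $K$ has a composition factor $\mathrm{Sz}(q)$ with $q\ge8$, of order $q^2(q^2+1)(q-1)$. Then $a\ge6$ and $5\mid m$. As $e(5)=2$ and $5\notin\cP_a$, we have $a=7$. Thus $q=8$ and $7\mid m$. But $e(7)=3$, so $7\in\cP_7$, a contradiction.

Factoring out $\mathrm O_{2'}(K)$ preserves our assumptions. We may therefore suppose that $P=\mathrm O_2(K)$ contains its centraliser in $K$. Put $V=P/\Phi(P)$. Every subgroup of $K$ of odd order then acts faithfully on $V$.

\emph{Step 2: $|P|=2^a$, $V$ is a chief factor of $G$, and $\Phi(P)=P'\le Z(K)$.} Take a chief series of $G$ through $\Phi(P)$, $P$ and $K$. Call a factor $W$ below $K$ \emph{eccentric} if it is a $2$-group that is not centralised by $K$.

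For such a factor, the Fitting subgroup of $G/C_G(W)$ has odd order and contains its centraliser. The image of $\alpha$ is non-trivial, so it does not centralise this subgroup, and therefore it inverts an element of some prime order $r$ dividing $m$. By Lemma~\ref{lem:eigen} and \eqref{eq:small}, we have $\dim W\ge2e(r)>a/2$. So at most one factor is eccentric.

By \eqref{eq:noquot}, $K$ contains non-trivial elements of odd order, so an eccentric factor lies between $\Phi(P)$ and $P$. Thus all chief $2$-factors of $K/P$ are central, and $K/P$ has a normal $2$-complement. By \eqref{eq:noquot}, $K/P$ has odd order. Let $R$ be a complement to $P$ in $K$. Its normal closure $[P,R]R$ is $K$, again by \eqref{eq:noquot}, so $P=[P,R]$.

By coprime action, $R$ centralises no non-trivial section of $V$, and so $V$ is itself the eccentric factor. Hence $R$ centralises all the factors below $\Phi(P)$, and so it centralises $\Phi(P)$. The same is then true of its normal closure $K$. Finally, $P/P'=[P/P',R]$ has no non-trivial $R$-fixed points, so $\Phi(P)=P'$.

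Now let $\ba G=G/P$, which acts irreducibly on $V$, with $\ba K=\ba G{}'$ acting faithfully. Let $A\le\ba K$ be a minimal normal subgroup of $\ba G$. It is an elementary abelian $p$-group for some prime $p\ge5$ dividing $m$, and $C_V(A)=0$. Put $e=e(p)$. Each irreducible $A$-summand of $V$ has dimension equal to the order of $2$ modulo $p$, which is $e$ or $2e$. As $\dim V\le a<4e$, there are at most three summands.

\emph{Step 3: $A$ has order $p$ and is inverted by $\alpha$.} The group $\ba G$ permutes the homogeneous components of $V$ as an $A$-module transitively, and $3\nmid|\ba G|$. So there are at most two components. If there is one, then $|A|=p$ and $\ba K=\ba G{}'$ centralises $A$.

Suppose that there are two components. Then $a\ge2e$, and $\ba K$ fixes each component $W$. The action of $\ba K$ on $A/C_A(W)\cong \mathrm C_p$ preserves the set of eigenvalues of a generator on $W$. So $\ba K$ acts through a subgroup of $\langle2\rangle\le\mathbb F_p^\times$ of odd order. A prime $r$ dividing this order would divide both $m$ and $e$, giving $2r\le 2e\le a$, contrary to \eqref{eq:small}. Hence $\ba K$ centralises both quotients $A/C_A(W)$, and again $\ba K$ centralises $A$.

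Since $|\ba G:\ba K|=2$, the minimality of $A$ now gives $A=\langle g\rangle$ of order $p$. Suppose that $\alpha$ centralises $g$. Then $g$ is central in $\ba G$. By Schur's Lemma, $g$ generates a field of endomorphisms of $V$, over which $\ba G$ acts linearly and $V$ has dimension at most three. But $g\in\ba G{}'$ has determinant $1$ and is a scalar of order $p\ge5$, which is impossible. So $\alpha$ inverts $g$.

\emph{Step 4: the contradiction.} By Lemma~\ref{lem:eigen}, $\dim V$ is a multiple of $2e$. Hence $\dim V=2e$, and the eigenvalues of $g$ on $V$ are distinct and form $e$ inverse pairs. So $1$ has multiplicity $e$ as an eigenvalue of $g$ on $\bigwedge^2V$. By Step~2, commutation induces a $g$-equivariant surjection $\bigwedge^2V\to\Phi(P)$, and $g$ acts trivially on $\Phi(P)$. Therefore $|\Phi(P)|\le2^e$ and $2e\le a\le3e$. Thus $p\in\cP_a$, contrary to our assumption.
\end{proof}

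\begin{proof}[Proof of Theorem~\ref{thm:two}]
Necessity is Proposition~\ref{prop:necessary}. Sufficiency follows from Lemma~\ref{lem:sufficient}, since $\cD_2$ contains the odd integers and is closed under multiplication.
\end{proof}

\section{Density of the degrees}\label{sec:density}

We count the degrees of each family in Theorem~\ref{thm:structure}, starting with the main term.

\begin{lem}\label{lem:D2}
$\cD_2(x)=\delta x+O(x/\log x)$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:two}, $\cD_2$ contains all odd integers and no integer congruent to $2$ modulo $4$. For $a\ge2$, its members with $2$-part $2^a$ form a periodic set, whose density is the corresponding summand of \eqref{eq:delta}. The period is at most $2^{a+1}\prod_{e\le a/2}(4^e-1)\le2^{a^2+a+1}$, which is $x^{o(1)}$ when $2^a\le\log x$. The larger values of $a$ contribute $O(x/\log x)$ both to $\cD_2(x)$ and to $\delta x$.
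\end{proof}

The primes with $e(p)\le7$ are as follows.
\[
\begin{array}{c|ccccccc}
e(p)&1&2&3&4&5&6&7\\ \hline
p&3&5&7&17&11,\ 31&13&43,\ 127
\end{array}
\]
Truncating \eqref{eq:delta} at $a=15$ gives $0.59251\ldots$, and the remaining terms sum to less than $2^{-16}$. This justifies the stated value of $\delta$.

Let $\Lambda$ be the set of degrees of groups of linear type. It is counted in the same way as the indices of subgroups of $\PSL(2,p)$ in \cite{HBPS}.

\begin{lem}\label{lem:linear}
$\Lambda(x)\sim\kappa x/\log x$.
\end{lem}
\begin{proof}
Let $\Lambda_d$ be the set of integers $(p+1)d$ with $p\ge5$ prime and $p\equiv1\pmod d$, so that $\Lambda=\bigcup_d\Lambda_d$. For fixed $d$ we have $\Lambda_d(x)\sim x/(d\varphi(d)\log x)$. For fixed $d\ne d'$, (N3) gives $(\Lambda_d\cap\Lambda_{d'})(x)=O(x/\log^2x)$. By (N2), $\Lambda_d(x)\le6x/(d\varphi(d)\log x)$ for all $d\le x^{1/3}$. The remaining values of $d$ contribute at most $\sum_{d>x^{1/3}}x/d^2=O(x^{2/3})$. The lemma follows, since the series defining $\kappa$ converges.
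\end{proof}

Let $\cM_h$ be the set of positive integers whose prime divisors are all congruent to $1$ modulo $h$. In case (c) of Theorem~\ref{thm:structure}, we have $m\in\cM_h$ for every divisor $h$ of $|H|$. Since $|H|$ is unbounded, we need an estimate that covers all large $h$ at once. Let $\mathcal B$ be the set of square-free integers that lie in $\cM_h$ for some prime $h\ge5$.

\begin{lem}\label{lem:B}
$\mathcal B(x)=O(x/(\log x)^{3/4})$.
\end{lem}
\begin{proof}
For a prime $h\ge5$, let $\vartheta_h(y)$ be the sum of $\log p$ over the primes $p\le y$ in $\cM_h$. Then $\vartheta_h(y)\le\eta_hy$ for all $y\ge1$, where $\eta_h=4(\log h)/h$. This follows from (N2) if $y\ge h^2$, and otherwise from the fact that there are at most $y/h$ such primes. By partial summation, the sum of the reciprocals of the primes up to $x$ in $\cM_h$ is at most $\lambda=2\eta_h\log\log x$, once $x$ exceeds an absolute constant.

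If $m>\sqrt x$ is square-free, then $\sum_{p\mid m}\log p>\frac12\log x$. Write $m=pk$. The number of composite square-free $m\in\cM_h$ with $\sqrt x<m\le x$ is then at most
\[
\frac2{\log x}\sum_k\vartheta_h(x/k)\le\frac{2\eta_hx}{\log x}\bigl(\exp(\lambda)-1\bigr)\le\frac{4\eta_h^2\,x\log\log x}{(\log x)^{1-2\eta_h}},
\]
where $k$ runs over the square-free members of $\cM_h$ with $1<k\le x$. Since $\sum_h\eta_h^2$ converges, the primes $h$ with $\eta_h\le1/10$ together contribute $O(x/(\log x)^{3/4})$. By (N1), so does each of the finitely many other primes $h\ge5$. Finally, only $O(x/\log x)$ integers $m\le x$ are prime or at most $\sqrt x$.
\end{proof}

The next lemma allows for the factor $|L|$.

\begin{lem}\label{lem:convolve}
Let $S$ be thin and $0<\gamma\le1$, and suppose that $A(x)\le bx/(\log 2x)^\gamma$ for all $x\ge1$. Then
\[
(SA)(x)\le\Bigl(2b\sum_{s\in S}\frac1s+o(1)\Bigr)\frac x{(\log x)^\gamma}.
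\]
\end{lem}
\begin{proof}
We have $(SA)(x)\le\sum_{s\in S}A(x/s)$. A term with $s\le\sqrt x$ is at most $2bx/(s(\log x)^\gamma)$. The other terms sum to at most $x^{7/8}\sum_{s\in S}s^{-3/4}=O(x^{7/8})$.
\end{proof}

\begin{lem}\label{lem:D3}
There is a constant $c>0$ such that $(\cD_3\setminus\cD_2)(x)\sim cx/\sqrt{\log x}$.
\end{lem}
\begin{proof}
Put $\cE_3=\cE\cap\cD_3$. Since $\cM_3\subseteq\cD_3$, Proposition~\ref{prop:regular} shows that $\cD_3=\cE_3\cM_3$. Fix $y\ge4$ and let
\[
A_y=\bigl((\cE_3\cap[1,y])\cM_3\bigr)\setminus\cD_2.
\]
Let $\pi$ be the finite set consisting of the primes up to $y$ and the primes in the sets $\cP_a$ with $2^a\le y$. By Theorem~\ref{thm:two}, an integer lies in $A_y$ if and only if its $\pi$-part lies in $A_y$ and its $\pi'$-part lies in $\cM_3$.

Apply (N1) to each fixed $\pi$-part, and use Lemma~\ref{lem:convolve} to discard the large $\pi$-parts, noting that the $\pi$-numbers form a thin set. This gives $A_y(x)\sim c_yx/\sqrt{\log x}$ for some constant $c_y$. We have $c_y>0$ because $4\in\cE_3\setminus\cD_2$, and $c_y$ is non-decreasing in $y$.

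By Lemma~\ref{lem:convolve} again, at most $(\varepsilon_y+o(1))x/\sqrt{\log x}$ members of $\cD_3\setminus\cD_2$ up to $x$ lie outside $A_y$. Here $\varepsilon_y$ is a fixed multiple of $\sum_{s\in\cE,\,s>y}1/s$, which tends to $0$ as $y\to\infty$. So $c=\lim c_y$ is finite and has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
By (N1) and Lemmas~\ref{lem:B} and~\ref{lem:convolve},
\begin{equation}\label{eq:bounds}
(\cE\mathcal B)(x)=O\Bigl(\frac x{(\log x)^{3/4}}\Bigr),\qquad(\cE\cM_3\cup\cE\cM_4)(x)=O\Bigl(\frac x{\sqrt{\log x}}\Bigr).
\end{equation}

(i) Consider a group of degree $n$ in case (c) of Theorem~\ref{thm:structure}, and let $h$ be a prime divisor of $|H|$. Then $n\in\cD_h$ by Lemma~\ref{lem:plinth}(ii), and $n\in\cE\mathcal B$ if $h\ge5$. Therefore
\[
\Deg\subseteq\cD_2\cup\cD_3\cup\cE\mathcal B\cup\Lambda\cup\cE.
\]
Conversely, every $n\ge5$ in $\cD_2\cup\cD_3$ lies in $\Deg$, since a group of degree $n\ge5$ with cyclic point-stabilisers does not contain $\alt n$. By \eqref{eq:bounds} and Lemma~\ref{lem:linear},
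\[
\Deg(x)=\cD_2(x)+(\cD_3\setminus\cD_2)(x)+O\bigl(x/(\log x)^{3/4}\bigr).
\]
Now apply Lemmas~\ref{lem:D2} and~\ref{lem:D3}.

(ii) An integer at least three is divisible by $3$, by $4$, or by a prime at least $5$. So the degrees in question lie in $\cE\cM_3\cup\cE\cM_4\cup\cE\mathcal B\cup\Lambda\cup\cE$, which gives the upper bound. The lower bound follows from (N1), using the Frobenius groups $\mathrm C_m\rtimes \mathrm C_3$ with $1<m\in\cM_3$.

(iii) By Theorem~\ref{thm:structure}, the degrees in question lie in $\Lambda\cup\cE$. They include all of $\Lambda$, because the point-stabilisers in $\GL(2,p)/C$ are non-abelian. Now apply Lemma~\ref{lem:linear}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Choose $y$ such that $\sum_{s\in\cE,\,s>y}1/s<\varepsilon$, and let $\mathcal L$ consist of the semiprimitive groups of degree at most $y$. Discard the multiples of the members of $\cE$ that exceed $y$. Discard also $\cE$, $\Lambda$ and the degrees counted in Theorem~\ref{thm:density}(ii), all of which form sets of density zero. The discarded set has upper density less than $\varepsilon$.

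Let $G$ be a semiprimitive group whose degree has not been discarded, and suppose that $G$ is not regular, alternating or symmetric. Then $G$ is as in Theorem~\ref{thm:structure}(c), with $|H|=2$ and $|L|\le y$. The Frobenius group $\mathrm C_m\rtimes H$ is dihedral, and the result follows.
\end{proof}

\section{A graph-theoretical application}\label{sec:graphs}

A group of automorphisms of a graph is \emph{locally quasiprimitive} if the stabiliser of each vertex induces a quasiprimitive group on the neighbours of that vertex. The next result places no bound on the valency.

\begin{cor}
Let $\Gamma$ be a connected non-bipartite graph on $n$ vertices that admits a vertex-transitive, locally quasiprimitive group $G$ of automorphisms. If $n$ lies outside $\cE\cup\Lambda$, a set with $O(x/\log x)$ members up to $x$, then $\Gamma$ is a cycle or a complete graph.
\end{cor}
\begin{proof}
We may assume that the valency is at least three, so that $G$ is non-regular. By \cite[Lemma 8.1]{GM}, $G$ is semiprimitive on the vertices, and so (a) or (c) of Theorem~\ref{thm:structure} holds. In case (a), $\Gamma$ is complete.

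In case (c), $\Gamma$ is a Cayley graph of $K=\mathrm C_m\times L$ whose connection set is a single $H$-orbit. The local action is cyclic and quasiprimitive, so the valency is an odd prime. An inverse-closed set of non-identity elements of odd size contains an involution, so the connection set consists of involutions. These generate $K$, which is impossible because $K$ has the non-trivial quotient $\mathrm C_m$ of odd order.
\end{proof}

\section{Open problems}\label{sec:problems}

Theorem~\ref{thm:structure} shows that $\Deg$ agrees, up to a thin set, with the union of $\Lambda$ and the sets $\cD_h$ for primes $h$. We have an exact description of $\cD_h$ only when $h=2$.

\vspace{.25cm}
\textbf{Problem 1:} Describe $\cD_h$ for odd primes $h$. In particular, evaluate the constant $c$ in Theorem~\ref{thm:density}.
\vspace{.25cm}

Our arguments give the correct exponent for the exceptional set, but not its order of magnitude.

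\vspace{.25cm}
\textbf{Problem 2:} Find the order of magnitude of $\cE(x)$ for the smallest set $\cE$ for which Theorem~\ref{thm:structure} holds.

\end{document}
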